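\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\ep}{\epsilon}
\newcommand{\FN}[1][\Gamma]{F_{#1}^{\unlhd}(n)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\codim}{codim}

\begin{document}

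\title[Residual finiteness growth and a question of Mostow]{Residual Finiteness Growth of Linear Groups and a Question of Mostow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finitely generated subgroup of a simple algebraic group $G$ has normal residual finiteness growth at most $n^{\dim G}$, up to logarithms, and the congruence subgroup property shows that arithmetic Chevalley groups of higher rank attain this bound. We prove lower bounds that use neither arithmeticity nor the congruence subgroup property. Let $\Gamma$ be finitely generated and Zariski dense in a simple group, and let $D$ be the least dimension of a linear algebraic group in which $\Gamma$ embeds. Then the growth of $\Gamma$ lies between $n^{D/6-o(1)}$ and $n^{D+o(1)}$. It is exactly $n^D$ if $\Gamma$ has an exponentially distorted element or if its representations are rigid. This determines the growth of all lattices in $\Sp(m,1)$, $m\geq2$, and $F_4^{-20}$, and of infinitely many hyperbolic triangle groups. We then answer a question of Mostow by showing that normal residual finiteness growth does not detect arithmeticity: for all large $d$, the group $\SL_d(\Z)$ has a Zariski dense subgroup of infinite index which, along with all its finite index subgroups, has the same growth $n^{d^2-1}$ as $\SL_d(\Z)$.
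\end{abstract}

\maketitle

\section{Introduction}

Fix a word length $\|\cdot\|$ on a finitely generated residually finite group $\Gamma$. The normal residual finiteness growth $\FN$, introduced by Bou-Rabee \cite{Bou}, is the least $N$ such that every nontrivial element of length at most $n$ survives in some quotient of order at most $N$. We write $f\preceq g$ if there is a constant $C$ with $f(n)\leq Cg(Cn)$ for all large $n$, and $f\approx g$ if also $g\preceq f$. Up to $\approx$, the choice of word length does not matter.

For linear groups there are good upper bounds. Bou-Rabee and McReynolds \cite{BM15} proved that the growth is polynomially bounded. Franz \cite{Franz} showed that the exponent is at most the dimension of an ambient group scheme over $\Z$, whatever the field. Lower bounds are scarcer. Franz's exponent is attained by arithmetic subgroups of Chevalley groups of rank at least 2, and hence by their overgroups \cite{BK}, \cite{Franz}. The proofs use the congruence subgroup property to list the finite quotients. For an arbitrary linear group which is not virtually solvable, one has the bound $n^{3/2}/(\log n)^{9/2+\ep}$ of Bradford and Thom \cite{BT}. This comes from a free subgroup and does not improve as the dimension grows. At the other extreme, the growth of virtually nilpotent groups is determined in \cite{DMV}.

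We address two problems recorded in the survey \cite[\S3.2, \S3.3]{DFP}. One is to bound the growth of a linear group from both sides in terms of algebraic groups. The other, asked by Mostow in 2009, motivated the work on arithmetic groups: do the asymptotics of residual finiteness characterize the arithmetic subgroups of a given algebraic group?

Say that $\Gamma$ is of \emph{semisimple type} if it is infinite, finitely generated and linear over a field, and all its virtually solvable normal subgroups are finite. This includes every finitely generated Zariski dense subgroup of a nontrivial semisimple group. Let $D(\Gamma)$ be the least $D$ such that $\Gamma$ embeds in a finite product of linear algebraic groups, each of dimension at most $D$. The factors may be disconnected and may be defined over different algebraically closed fields. When $\Gamma$ is Zariski dense in a simple group, a single factor suffices (Lemma \ref{lem:Hull}). Our first result is that $D(\Gamma)$ gives the growth exponent up to an absolute constant.

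\begin{theorem}\label{thm:General}
Let $\Gamma$ be of semisimple type and put $D=D(\Gamma)$. Then for some constant $c$,
\[ n^{D/6}/(\log n)^c\preceq \FN\preceq (n\log n)^D. \]
\end{theorem}

Under either of two further hypotheses we obtain the exact growth. Call $u\in\Gamma$ \emph{exponentially distorted} if it has infinite order and $\|u^m\|=O(\log m)$.

\begin{theorem}\label{thm:Exact}
Let $\Gamma$ be of semisimple type. Then $\FN\approx n^{D(\Gamma)}$ in each of the following cases.
\begin{enumerate}[(i)]
\item The Zariski closure of $\Gamma$ has almost simple identity component, and $\Gamma$ contains an exponentially distorted element.
\item In every finite dimensional representation of $\Gamma$, over any field, all eigenvalues are algebraic over the prime field.
\end{enumerate}
\end{theorem}

So a single distorted element can replace the congruence subgroup property. The method also reaches lattices of rank one, for which that property is unknown or false.

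\begin{corollary}\label{cor:RankOne}
\begin{enumerate}[(i)]
\item If $\Gamma$ is a lattice in $H=\Sp(m,1)$, $m\geq 2$, or in $H=F_4^{-20}$, then $\FN\approx n^{\dim H}$.
\item If $r\geq 7$ is prime and $\Gamma=\langle x,y\mid x^2,y^3,(xy)^r\rangle$, then $\FN\approx n^3$.
\end{enumerate}
\end{corollary}

We know of no earlier non-elementary hyperbolic group whose normal growth has been determined. The groups in (ii) are arithmetic only for $r=7$ and $r=11$ \cite{Tak}, so arithmetic and non-arithmetic Fuchsian groups can have the same growth. The main case of Mostow's question, however, is that of a higher rank group $G(\Z)$ and its \emph{thin} subgroups, meaning those which are Zariski dense and of infinite index. Here too the answer is negative, even if the growth of every finite index subgroup is taken into account.

\begin{theorem}\label{thm:Thin}
Let $d=27a+26b$ with $a\geq b\geq 1$. This allows $d=53$ and every $d\geq 1431$. Then $\SL_d(\Z)$ contains a finitely presented, torsion-free, thin subgroup $\Gamma$ such that every finite index subgroup $\Delta\leq\Gamma$ satisfies
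\[ \FN[\Delta]\approx n^{d^2-1}\approx \FN[\SL_d(\Z)]. \]
\end{theorem}

We have not optimized the constant $6$ in Theorem \ref{thm:General}. Some loss is to be expected, since a free group has $D=3$ and conjectural growth $n^{3/2}$ \cite{KM}. We make no progress on that conjecture. We also leave open whether the non-normal residual finiteness growth detects arithmeticity.

For the lower bounds we construct a short element that dies in all small quotients, without knowing what those quotients are. Using the classification of finite simple groups, we attach a weight to each nonabelian chief factor; the weight plays the role of a dimension. One fixed element deals with all weights below $D(\Gamma)$, and very large weights are dealt with by small powers. Only finitely many families remain. The iterated commutators we use come from \cite{BM11} and \cite{KM}, and the comparison of word growth with the number of quotients from \cite{BM11}. Splitting off the solvable radical and using random walks are ideas from the construction of short laws in \cite{KT}, \cite{Thom}, \cite{BT}, \cite{BT2}. The thin groups are built by ping-pong with an invariant convex cone. This follows Danciger, Gu\'eritaud and Kassel \cite{DGK}, who put higher rank lattices inside Zariski dense discrete free products. Our additional point is that for suitable real forms of $E_6$ and $F_4$ this can be done in a representation of the least possible dimension.

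Section 2 collects lemmas on linear groups and finite simple groups, and Section 3 deduces the upper bounds from \cite{Franz}. Section 4 reduces the lower bounds to finitely many families of quotients, and Section 5 treats those families, proving Theorems \ref{thm:General} and \ref{thm:Exact}. Corollary \ref{cor:RankOne} is proved in Section 6 and Theorem \ref{thm:Thin} in Section 7.

\section{Preliminaries}

\subsection{Visible elements}

Through Section 5, $\Gamma$ is of semisimple type and $D=D(\Gamma)$. Algebraic groups of dimension at most 2 are virtually solvable, so $D\geq3$. Let $L$ be the Zariski closure of $\Gamma$ over an algebraically closed field, and put $\Gamma^\circ=\Gamma\cap L^\circ$. Every finite index subgroup of $\Gamma^\circ$ is dense in $L^\circ$.

The quotient of $L^\circ$ by its radical has finitely many adjoint simple factors. We call the resulting maps $\pi:L^\circ\to G$ the \emph{simple projections}. Their kernels have solvable intersection. Once $\pi$ is fixed, we call $\gamma$ \emph{visible} if $\gamma\in\Gamma^\circ$ and $\pi(\gamma)\neq1$.

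\begin{lemma}\label{lem:Comm}
Fix $\pi$ and a finite index subgroup $\Gamma_0\leq\Gamma^\circ$.
\begin{enumerate}[(i)]
\item There is a finite set $X\subseteq\Gamma_0$ such that, for any visible $\gamma$ and $\delta$, the commutator $[\gamma,x\delta x^{-1}]$ is visible for some $x\in X$.
\item If $\gamma_1,\dots,\gamma_m\in\Gamma_0$ are visible and have length at most $\ell$, then some visible $\gamma\in\Gamma_0$ of length $O(m^2\ell)$ lies in every normal subgroup of $\Gamma_0$ that contains at least one $\gamma_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in\Gamma_0$ let $V_x\subseteq G\times G$ be the closed set of pairs $(g,h)$ such that $g$ commutes with $\pi(x)h\pi(x)^{-1}$. If $(g,h)$ lies in every $V_x$, then by density $g$ centralizes the normal closure of $h$ in $G$. Since $G$ is simple as an abstract group, $g=1$ or $h=1$. The Zariski topology is Noetherian, so finitely many $V_x$ have the same intersection. This proves (i).

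For (ii), repeat entries until the list has $2^s<2m$ terms. Pair them off, replace each pair by a commutator as in (i), and iterate. In each round the bound on lengths changes from $\ell$ to $4\ell+O(1)$, and after $s$ rounds one element remains.
\end{proof}

\begin{lemma}\label{lem:Torsion}
Fix $\pi$. There is a closed set $Y\subseteq L$ with $\dim Y<\dim L$ such that, if $y\in\Gamma\setminus Y$, then every positive power of $y$ lying in $\Gamma^\circ$ is visible. Moreover, let $\Gamma_0\leq\Gamma^\circ$ have finite index.
\begin{enumerate}[(i)]
\item $\Gamma_0$ has a finite generating set disjoint from $Y$.
\item For each $\ep>0$ there is a nonempty finite set $Z\subseteq\Gamma_0$ with $|gZ\cap Y|\leq\ep|Z|$ for all $g\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many roots of unity have bounded degree over a given finitely generated field. Hence the torsion elements of $\pi(\Gamma^\circ)$ have bounded order. Choose a multiple $m$ of $|L/L^\circ|$ such that, for each $y\in\Gamma$, the element $\pi(y^m)$ is trivial or of infinite order. Put $Y=\{g\in L:\pi(g^m)=1\}$. The assertion about powers follows.

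To see that $Y$ contains no component of $L$, we may factor out the radical. Each component then contains an element $g$ normalizing a Borel subgroup of $L^\circ$ and a maximal torus in it. This element permutes the positive coroots, so it centralizes the one-parameter subgroup $\lambda$ given by their sum. Thus $\pi((g\lambda(t))^m)=\pi(g^m)\pi(\lambda(t))^m$, which is not constant in $t$.

For (i), take generators $x_i$ of $\Gamma_0$. By density there is $g\in\Gamma_0$ such that $g$ and all the $x_ig$ lie outside $Y$. For (ii), put $r=\dim L$. The $(r+1)$-tuples contained in a left translate of $Y$ form a constructible set of dimension at most $r+(r+1)(r-1)<r(r+1)$. So by density $\Gamma_0$ has arbitrarily large finite subsets with at most $r$ points on each translate of $Y$.
\end{proof}

\subsection{Finite simple groups}

For an irreducible root system $\Phi$, let $S_\Phi$ be the adjoint Chevalley group scheme over $\Z$, and let $A_\Phi$ be its extension by the symmetries of the Dynkin diagram. Over an algebraically closed field, $A_\Phi$ is the group of algebraic automorphisms of $S_\Phi$. The exponent of $A_\Phi/S_\Phi$ divides 6.

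We recall some facts from \cite[\S1.15, \S\S2.1--2.5]{GLS}. Fix a prime $p$ and write $S=S_\Phi(\Fbar)$ and $A=A_\Phi(\Fbar)$. If $(\Phi,p)$ is $(B_2,2)$, $(F_4,2)$ or $(G_2,3)$, let $\psi$ be the special isogeny whose square is the $p$-power Frobenius, and put $\varpi=\sqrt p$. Otherwise let $\psi$ be that Frobenius, and put $\varpi=p$. The group $\widetilde A=A\rtimes\langle\psi\rangle$ acts faithfully on $S$, and we say that the elements of $A\psi^e$ have \emph{degree} $e$. If $\sigma$ has degree $e>0$ and $q=\varpi^e$, then the fixed group $S^\sigma$ has order $q^{\dim S}$, up to a factor bounded in terms of $\Phi$. The same is true of $T=O^{p'}(S^\sigma)$.

By the classification, all but finitely many nonabelian finite simple groups are alternating or of this form $T$. For each simple group of this form we fix one such description. Then $\Aut T=C_{\widetilde A}(\sigma)/\langle\sigma\rangle$, so the degree induces a homomorphism
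\[ \nu:\Aut T\to\Z/e\Z. \]
Its kernel is isomorphic to $C_A(\sigma)\leq A$, and contains $T$ with index bounded in terms of $\Phi$. For all finite simple groups, $|\Out T|=O(\log|T|)$.

\begin{lemma}\label{lem:Orders}
Let $y\in\Aut T$, let $f$ be the order of $\nu(y)$, and put $q_0=q^{1/f}$. The following hold with constants depending only on $\Phi$.
\begin{enumerate}[(i)]
\item The order of $y$ is $O(f|T|^{1/f})$.
\item Suppose $y$ fixes a $\sigma$-stable Borel subgroup of $S$. Then its order divides an integer $6fp^s(q_0^t-1)$, where $t\in\{1,2,3\}$ and $p^s$ is the least power of $p$ with $p^s\geq\dim S$. This integer is $O(fq_0^4)$. If $\Phi=G_2$, it can be taken to be $O(fq_0^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After replacing $y$ by another generator of $\langle y\rangle$, we may lift it to an element $\tau\in C_{\widetilde A}(\sigma)$ of degree $e/f$. Then $\theta=(\tau^f\sigma^{-1})^6$ lies in $S$, commutes with $\tau$, and represents $y^{6f}$. So $\theta\in S^\tau$, a group of order $O(q_0^{\dim S})$. This gives (i).

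In (ii), the Borel subgroup $B$ is stable under $\tau$ and $\sigma$, so $\theta\in B^\tau$. For some $t\leq3$, the map $\tau^t$ acts on the torus $B/R_u(B)$ by raising to the power $q_0^t$. Hence $\theta^{q_0^t-1}$ is unipotent, and the adjoint representation shows that its order divides $p^s$. We have $p^s=O(p)$, and $p\leq\max(3,q_0)$. For $G_2$ we can take $t=1$ if $p\neq3$, and $t=2$ if $p=3$.
\end{proof}

\section{Upper Bounds}

We use the following theorem of Franz.

\begin{theorem}[{\cite[Theorem 1.3]{Franz}}]\label{thm:Franz}
If $G$ is an affine algebraic group scheme over $\Z$ and $K$ is a field, then every finitely generated $\Delta\leq G(K)$ satisfies $\FN[\Delta]\preceq(n\log n)^{\dim G}$. In characteristic 0, $\FN[\Delta]\preceq n^{\dim G}$.
\end{theorem}

The groups in the definition of $D$ need not be defined over $\Z$, so we first replace them by groups that are.

\begin{lemma}\label{lem:Hull}
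There are finitely many homomorphisms
\[ \rho_i:\Gamma\to A_{\Phi_i}(K_i)\wr\Sym(j_i),\qquad j_i\dim S_{\Phi_i}\leq D, \]
whose kernels have finite intersection. If $L^\circ$ is almost simple, then some $\rho_i$ has finite kernel, and a finite index subgroup of $\Gamma$ maps with finite kernel to $S_{\Phi_i}(K_i)$.
\end{lemma}

\begin{proof}
Each factor in the definition of $D$ acts by conjugation on the adjoint semisimple quotient of its identity component, with virtually solvable kernel. Each orbit of simple factors gives a homomorphism of the stated form. The common kernel in $\Gamma$ is virtually solvable and normal, hence finite.

Suppose $L^\circ$ is almost simple, so that $\ker\pi$ is finite. Choose $\Gamma_0\leq\Gamma^\circ$ of finite index with $\rho_i(\Gamma_0)\leq S_{\Phi_i}(K_i)^{j_i}$ for all $i$. If every coordinate of every $\rho_i$ had infinite kernel on $\Gamma_0$, then each of these kernels would contain a visible element. By Lemma \ref{lem:Comm}, so would their intersection. But this intersection is a finite normal subgroup of $\Gamma_0$, and by density its image in $G$ is trivial.
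\end{proof}

\begin{proposition}\label{prop:Upper}
We have $\FN\preceq(n\log n)^D$. In both cases of Theorem \ref{thm:Exact}, $\FN\preceq n^D$.
\end{proposition}

\begin{proof}
By Mal'cev's theorem $\Gamma$ is residually finite, and all but finitely many of its elements survive under some $\rho_i$. So it suffices to bound the growth of each $\rho_i(\Gamma)$, and Theorem \ref{thm:Franz} gives the first claim.

In case (ii), if $K_i$ has positive characteristic then $\rho_i(\Gamma)$ is a finitely generated linear torsion group, hence finite. So only fields of characteristic 0 contribute.

In case (i), let $u$ be exponentially distorted and let $\rho_i$ have finite kernel. It suffices to show that $K_i$ has characteristic 0. If not, then $\rho_i(u)$, having infinite order, has a transcendental eigenvalue in a faithful representation. Choose an absolute value for which this eigenvalue is larger than 1. The norm of $\rho_i(u)^m$ then grows exponentially in $m$, so $\|u^m\|$ grows linearly, a contradiction.
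\end{proof}

\section{Lower Bound Preliminaries}

\subsection{Weights}

Call a finite quotient $\phi:\Gamma\to P$ \emph{monolithic} if $P$ has a nonabelian minimal normal subgroup $T^k$, with $T$ simple, whose centralizer is trivial. Then $T^k\leq P\leq\Aut T\wr\Sym(k)$, and $\Gamma$ permutes the $k$ factors transitively. Let $\Gamma_i$ be the stabilizer of the $i$th factor, and call the action $\phi_i:\Gamma_i\to\Aut T$ a \emph{coordinate} of $\phi$. Its image contains $T$, and $\ker\phi=\bigcap_{i=1}^k\ker\phi_i$.

Suppose $T=O^{p'}(S^\sigma)$, with root system $\Phi$ and parameter $q$. The number $f=|\nu\phi_i(\Gamma_i)|$ does not depend on $i$. Put $j=kf$. We say that $\phi$ has \emph{type} $(j,\Phi)$ and \emph{weight}
\[ w=j\dim S_\Phi. \]
For all other $T$ the weight is $\infty$. There are finitely many types of each finite weight. The weight acts as a dimension in two ways.
\begin{enumerate}[(W1)]
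\item The subgroup $\ker(\nu\phi_i)$ has index $j$ in $\Gamma$, and $\phi_i$ maps it into $A_\Phi(\Fbar)$.
\item If $|P|\leq N$, then $q_0=q^{1/f}$ is $O(N^{1/w})$, with a constant depending on the type.
\end{enumerate}
The second holds because $|T|^k\leq N$. The number $q_0$ is a power of a prime, of $\sqrt2$ or of $\sqrt3$. For a fixed type, each $q_0$ comes from a bounded number of pairs $(T,k)$.

If $\Delta\leq\Gamma$ has finite index, the functor $R\mapsto\Hom(\Delta,A_\Phi(R))$ is represented by a finitely generated commutative ring $\mathcal R$. Each of its finitely many minimal primes $\mathfrak p$ gives a \emph{generic homomorphism} $\Delta\to A_\Phi(\mathcal R/\mathfrak p)$. Every homomorphism $\Delta\to A_\Phi(K)$, with $K$ a field, is obtained from a generic one by applying a ring homomorphism $\mathcal R/\mathfrak p\to K$.

\begin{lemma}\label{lem:Small}
For a suitable simple projection $\pi$, there is a visible element that dies in every monolithic quotient of weight less than $D$.
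\end{lemma}

\begin{proof}
There are finitely many pairs $(\Delta,\Phi)$ with $[\Gamma:\Delta]\dim S_\Phi<D$. Each generic homomorphism for such a pair induces a homomorphism
\[ \Gamma\to A_\Phi(K)\wr\Sym(\Gamma/\Delta), \]
where $K$ is an algebraically closed field containing $\mathcal R/\mathfrak p$. The target has dimension less than $D$. Let $M$ be the intersection of the kernels of these maps, or $\Gamma$ if there are none. By (W1), $M$ dies in every monolithic quotient of weight less than $D$.

If $M$ were finite, these maps and one finite quotient would embed $\Gamma$ in a product of groups of dimension less than $D$. So $M$ is infinite, and therefore not virtually solvable. Hence some simple projection is nontrivial on $M\cap\Gamma^\circ$.
\end{proof}

We fix this $\pi$ through Section 5, along with the set $Y$ of Lemma \ref{lem:Torsion}. Say that a family of finite quotients of $\Gamma$ \emph{has cost} $\ell(N)$ if, for every real $N\geq1$, some visible element of length $O(\ell(N))$ dies in all members of the family of order at most $N$. By Lemma \ref{lem:Comm}, a finite union of families of cost $\ell(N)$ has cost $\ell(N)$.

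\subsection{The solvable radical}

A quotient with a large solvable radical has a correspondingly small semisimple part. This lets us pass from monolithic quotients to all quotients without losing even a logarithm.

\begin{proposition}\label{prop:Radical}
Let $\alpha>0$ and $c\geq0$. If the monolithic quotients have cost $N^\alpha(\log 2N)^c$, then so does the family of all finite quotients. Consequently
\[ \FN\succeq n^{1/\alpha}/(\log n)^{c/\alpha}. \]
\end{proposition}

\begin{proof}
Put $\kappa=4^{1/\alpha}$ and $I=\lfloor\log_\kappa N\rfloor$. For $0\leq i\leq I$ choose a visible $\gamma_i$ of length $O(4^{-i}N^\alpha(\log2N)^c)$ that dies in all monolithic quotients of order at most $N/\kappa^i$.

A finite solvable group of composition length $m\geq1$ has derived length at most $3\log_2m+9$ \cite{Glasby}. So if $s_i$ is the largest derived length of a solvable group of order less than $\kappa^{i+1}$, then $4^{s_i}=O((i+1)^6)$. Starting from $\gamma_i$, apply $s_i$ times the operation $\gamma\mapsto[\gamma,x\gamma x^{-1}]$ of Lemma \ref{lem:Comm}(i). This gives a visible $\delta_i$ with
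\[ \|\delta_i\|=O\big((i+1)^6\,4^{-i}N^\alpha(\log2N)^c\big). \]

Let $Q$ be a quotient of order at most $N$, with solvable radical $R$, and choose $i$ with $\kappa^i\leq|R|<\kappa^{i+1}$. The socle of $Q/R$ has trivial centralizer, so $Q/R$ embeds in a product of its monolithic quotients. These have order at most $N/\kappa^i$. Thus $\gamma_i$ maps into $R$, and $\delta_i$ dies in $Q$.

Finally put $\eta_I=\delta_I$ and $\eta_i=[\delta_i,x_i\eta_{i+1}x_i^{-1}]$, choosing $x_i$ by Lemma \ref{lem:Comm}(i). Then $\eta_0$ is visible and dies in every quotient of order at most $N$. Its length is $O(\sum_i2^i\|\delta_i\|)=O(N^\alpha(\log2N)^c)$. The last assertion follows from $F^{\unlhd}_\Gamma(\|\eta_0\|)>N$.
\end{proof}

\subsection{Large weights}

\begin{lemma}\label{lem:Large}
For every $\ep>0$ there is $W$ such that the monolithic quotients of weight greater than $W$ have cost $N^\ep$.
\end{lemma}

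\begin{proof}
Put $\eta=\ep/3$, $k_0=\lceil2/\eta\rceil$ and $r_0=8k_0+8$. Let $\Gamma_0\leq\Gamma^\circ$ be a finite index subgroup contained in all subgroups of $\Gamma$ of index at most $k_0$. Let $Z$ be a finite generating set of $\Gamma_0$ disjoint from $Y$. We claim that the following holds for large $W$. If $\phi:\Gamma\to P$ has weight greater than $W$ and $|P|\leq N$, then each $\ker\phi_i$ contains an element $z^m$ with $z\in Z$ and $1\leq m=O(N^\eta)$.

Elements of $\Sym(k)$ have order $\exp(O(\sqrt{k\log k}))$ by Landau's theorem. Both $k$ and $|\Out T|$ are $O(\log N)$. So each element of $P$ has a power, with exponent $N^{o(1)}$, that lies in $T^k$.

\medskip
\noindent\textbf{Case 1:} $k>k_0$. Elements of $T^k$ have order at most $|T|\leq N^{\eta/2}$. So every element of $P$ has order $O(N^\eta)$.

\medskip
\noindent\textbf{Case 2:} $k\leq k_0$, and either the weight is infinite or $\Phi$ has rank $r>r_0$. We check that elements of $T$ have order $O(|T|^{\eta/2})$. For alternating groups this follows from Landau's theorem, and finitely many groups can be ignored. Otherwise $T$ is a classical group inside $\PGL_h(q^2)$ with $h\leq2r+1$, and $|T|\geq q^{r(r+1)/2}$. Its elements then have order at most $q^{2h}\leq|T|^{8/r}$. As $k$ is bounded, elements of $T^k$ have order $O(N^{\eta/2})$. Again every element of $P$ has order $O(N^\eta)$.

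\medskip
\noindent\textbf{Case 3:} $k\leq k_0$ and $\Phi$ has rank at most $r_0$. Now $\Gamma_0\leq\Gamma_i$, and $f$ is as large as we please if $W$ is large. The cyclic group $\nu\phi_i(\Gamma_0)$ has order at least $f/[\Gamma:\Gamma_0]$ and is generated by the image of $Z$. So for large $W$ there is $z\in Z$ such that $\nu\phi_i(z)$ has order $f'\geq2/\eta$. Since $f'\leq e=O(\log N)$, Lemma \ref{lem:Orders}(i) shows that $\phi_i(z)$ has order $O(N^\eta)$.

\medskip
This proves the claim. Apply Lemma \ref{lem:Comm}(ii) to the $O(N^\eta)$ visible elements $z^m$. The result has length $O(N^{3\eta})$. In Cases 1 and 2 it lies in $\ker\phi$, because some $z^m$ does. In Case 3 it lies in each of the normal subgroups $\Gamma_0\cap\ker\phi_i$ of $\Gamma_0$, and so again in $\ker\phi$.
\end{proof}

\section{Lower Bounds}

It remains to treat one type at a time. Fix a type $(j,\Phi)$ of weight $w$, and let $\mathcal F$ be the family of monolithic quotients of that type. Constants may now depend on the type. Let $\Gamma_0\leq\Gamma^\circ$ be a finite index normal subgroup of $\Gamma$ contained in all subgroups of index at most $j$. For every coordinate $\phi_i$ of a member of $\mathcal F$, the group $\Gamma_0\cap\ker\phi_i$ is normal in $\Gamma_0$. We give three estimates for the cost of $\mathcal F$.

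\begin{lemma}\label{lem:Walk}
The family $\mathcal F$ has cost $N^{6/w}(\log2N)^c$ for some $c$. If $\Phi=G_2$, it has cost $N^{4/w}(\log2N)^c$.
\end{lemma}

\begin{proof}
Put $\beta=2$ if $\Phi=G_2$, and $\beta=4$ otherwise. Consider the members of $\mathcal F$ of order at most $N$. By (W2), the integers supplied by Lemma \ref{lem:Orders}(ii) for their values of $f$ and $q_0$ form a set $\mathcal E$ with
\[ |\mathcal E|=O(N^{1/w}),\qquad\max\mathcal E=O(N^{\beta/w}). \]

Let $\phi_i$ be a coordinate of one of these quotients, with image $B$. Then $[B:T]=O(1)$. Choose $x\in B$ such that $\nu(x)$ has order $f$. Let $\Omega$ be the set of $\sigma$-stable Borel subgroups of $S$, and let $\chi(y)$ be the number of fixed points of $y\in B$ on $\Omega$. For any finite $B$-set, the average number of fixed points of an element of $Tx$ equals the number of $T$-orbits preserved by $x$. Now $T$ is transitive on $\Omega$, and by the Bruhat decomposition it has $O(1)$ orbits on $\Omega\times\Omega$. So on $Tx$ the average of $\chi$ is 1 and the average of $\chi^2$ is $O(1)$. By Cauchy--Schwarz, the proportion of $Tx$ on which $\chi>0$ is bounded below. By Lemma \ref{lem:Orders}(ii), there is a constant $\ep>0$ such that at least $4\ep|B|$ elements of $B$ have order dividing a member of $\mathcal E$.

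There are finitely many possibilities for $\Gamma_i$. In each, fix a finite symmetric generating set containing 1. By \cite{BGT}, \cite{PS}, every connected Cayley graph of $T$ has diameter at most $(\log|T|)^{O(1)}$, with exponent depending only on $\Phi$. Using Schreier generators, we get the same bound for $B$. The spectral gap of a Cayley graph of degree $v$ and diameter $\delta$ is at least $1/(v\delta^2)$ \cite{DSC}, and the generator 1 keeps the spectrum away from $-1$. Hence a random word $g\in\Gamma_i$ of a suitable length $(\log 2N)^{O(1)}$ maps to each element of $B$ with probability at least $1/(2|B|)$.

Take $Z\subseteq\Gamma_0$ from Lemma \ref{lem:Torsion}(ii) for this $\ep$, and put $y=gz$ with $z\in Z$ uniform and independent of $g$. With probability at least $2\ep-\ep=\ep$, we have $y\notin Y$ and $\phi_i(y)^m=1$ for some $m\in\mathcal E$. There are only $N^{O(1)}$ possibilities for the homomorphism $\phi_i$. So if we draw $O(\log 2N)$ independent samples in each possible $\Gamma_i$, then with positive probability every $\phi_i$ has a successful sample. Fix such an outcome and discard the samples in $Y$.

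The elements $y^{m[\Gamma:\Gamma_0]}$, where $y$ is a remaining sample and $m\in\mathcal E$, are visible and lie in $\Gamma_0$. Each $\ker\phi_i$ contains one of them. There are $O(N^{1/w}\log2N)$ of them, and each has length $O(N^{\beta/w}(\log2N)^{O(1)})$. Lemma \ref{lem:Comm}(ii) gives the cost $N^{(\beta+2)/w}(\log2N)^c$.
\end{proof}

\begin{lemma}\label{lem:Distorted}
In case (i) of Theorem \ref{thm:Exact}, the family $\mathcal F$ has cost $N^{1/w}$.
\end{lemma}

\begin{proof}
Let $u$ be exponentially distorted. Passing to a power, we may assume $u\in\Gamma^\circ$. Since $\ker\pi$ is finite, all positive powers of $u$ are visible. By (W2) and Chebyshev's bound, only $O(N^{1/w}/\log 2N)$ pairs $(T,k)$ arise from members of $\mathcal F$ of order at most $N$. For each of them, $|\Aut T|\cdot k!=O(N^2)$ is a multiple of the exponent of $\Aut T\wr\Sym(k)$. Let $m$ be the product of these numbers. Then $u^m$ dies in all the quotients in question, and $\|u^m\|=O(\log 2m)=O(N^{1/w})$.
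\end{proof}

For the third estimate, fix a closed embedding $A_\Phi\leq\GL_h$ over $\Z$.

\begin{lemma}\label{lem:Rigid}
Suppose that for every subgroup $\Delta\leq\Gamma$ of index $j$ and every field $K$, all eigenvalues of all homomorphisms $\Delta\to A_\Phi(K)$ are algebraic over the prime field. Then $\mathcal F$ has cost $N^{1/w}$.
\end{lemma}

\begin{proof}
Consider a generic homomorphism $\Delta\to A_\Phi(\mathcal R/\mathfrak p)$. Let $\mathcal O\subseteq\mathcal R/\mathfrak p$ be the ring generated by the coefficients of the characteristic polynomials of all elements of the image. It consists of algebraic elements of a finitely generated field. So it is a finite field or a subring of a number field, and the number of ring homomorphisms $\mathcal O\to\Fbar$ is bounded independently of $p$. Therefore, for each $p$, the homomorphisms $\rho:\Delta\to A_\Phi(\Fbar)$ give only $O(1)$ functions $\gamma\mapsto\det(t-\rho(\gamma))$.

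Let $\rho$ be the restriction of a coordinate $\phi_i$ as in (W1). Its image lies between $T$ and $\Aut T$, and so has no nontrivial normal $p$-subgroup. Thus $\ker\phi_i=\ker\rho$ is the largest normal subgroup of $\Delta$ on which the characteristic polynomial is always $(t-1)^h$. It follows that each prime $p$ gives only $O(1)$ subgroups $\ker\phi_i$.

For quotients of order at most $N$, only $O(N^{1/w}/\log 2N)$ primes occur, by (W2). Each $\Gamma_0\cap\ker\phi_i$ has index at most $N$ in $\Gamma_0$. So the intersection $M$ of all these subgroups has index $\exp(O(N^{1/w}))$. By the Tits alternative \cite{Tits}, $\pi(\Gamma_0)$ has exponential growth. Hence two elements of $\Gamma_0$ of length $O(N^{1/w})$ have different images under $\pi$ and lie in the same coset of $M$. Their ratio is a visible element of $M$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:General} and \ref{thm:Exact}]
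The upper bounds are Proposition \ref{prop:Upper}. By Lemmas \ref{lem:Small} and \ref{lem:Large}, there is $W$ such that the monolithic quotients of weight outside $[D,W]$ have cost $N^{1/D}$. The others fall into finitely many types.

By Lemma \ref{lem:Walk}, each of these types has cost $N^{6/D}(\log2N)^c$. In case (i) of Theorem \ref{thm:Exact}, each has cost $N^{1/D}$ by Lemma \ref{lem:Distorted}. In case (ii) the same follows from Lemma \ref{lem:Rigid}, because the hypothesis on eigenvalues passes to finite index subgroups by inducing representations. Proposition \ref{prop:Radical} now gives the lower bounds.
\end{proof}

\section{Lattices of rank one}

Let $H$ be a connected linear real Lie group whose complexified Lie algebra $\mathfrak h$ is simple. Assume that $H$ has real rank at least 2, or is $\Sp(m,1)$ with $m\geq2$, or is $F_4^{-20}$. Lattices in $H$ have property (T), and they satisfy the following superrigidity theorem.

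\begin{theorem}[\cite{Mar}, \cite{Cor}, \cite{GS}]\label{thm:Super}
Let $\Lambda\leq H$ be a lattice and let $K$ be a local field. If $\rho:\Lambda\to S_\Phi(K)$ has unbounded, Zariski dense image, then $K$ is archimedean, and $\rho$ agrees on a finite index subgroup with a continuous homomorphism $H\to S_\Phi(K)$.
\end{theorem}

We need a standard consequence.

\begin{lemma}\label{lem:Super}
Let $\rho$ be a finite dimensional representation of a lattice $\Lambda\leq H$ over an algebraically closed field $K$. Then its eigenvalues are algebraic over the prime field. If $\ker\rho$ is finite, then $K$ has characteristic 0; if moreover $K=\C$, the Lie algebra of the Zariski closure of $\rho(\Lambda)$ contains a copy of $\mathfrak h$.
\end{lemma}

\begin{proof}
Passing to a finite index subgroup, we may assume that the closure is connected. By property (T) it is perfect, so its radical is unipotent. It therefore suffices to examine the adjoint eigenvalues in each of its adjoint simple quotients $S_\Phi$. The image of $\Lambda$ there is defined over a finitely generated field. Given a transcendental eigenvalue, we could adjoin it and embed the resulting field in a nonarchimedean local field so that it has absolute value greater than 1. This would contradict Theorem \ref{thm:Super}.

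If $\ker\rho$ is finite, there is at least one quotient $S_\Phi$. Some adjoint eigenvalue in it is not a root of unity, since otherwise a dense subgroup of $S_\Phi$ would have only finitely many characteristic polynomials. As this eigenvalue is algebraic, the characteristic is 0. By \cite[Lemma 4.1]{Tits}, the image is unbounded over some local field. Theorem \ref{thm:Super} then embeds $\mathfrak h$ in the Lie algebra of $S_\Phi(\C)$, and Levi's theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RankOne}]
For (i), the Borel density theorem shows that $\Gamma$ is dense in an almost simple group of dimension $\dim H$. So $D(\Gamma)\leq\dim H$. Lemmas \ref{lem:Hull} and \ref{lem:Super} give the reverse inequality, since finitely generated fields of characteristic 0 embed in $\C$. By Lemma \ref{lem:Super}, Theorem \ref{thm:Exact}(ii) applies.

For (ii), $\Gamma$ is Zariski dense in $\PGL_2(\C)$. So $D(\Gamma)=3$, and $\FN\preceq n^3$ by Theorem \ref{thm:Franz}. By Proposition \ref{prop:Radical} and Lemma \ref{lem:Large}, it remains to show that each type $(j,\Phi)$ has cost $N^{1/3}$. Lemma \ref{lem:Walk} does this if $w>18$ or $\Phi=G_2$. If $w\leq18$ then $j\leq6$. Every homomorphism $\Gamma\to\Sym(6)$ kills $xy$ and is therefore trivial, so $j=1$. We are left with $\Phi=A_1,A_2,A_3,B_2$.

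In these cases any homomorphism $\Gamma\to A_\Phi(K)$ lands in $S_\Phi(K)$, which is a closed subgroup of $\PGL_2(K)$, $\PGL_3(K)$ or $\PGL_4(K)$. Take $K$ algebraically closed, and let $K_0$ be the algebraic closure of its prime field. Lift $x$ and $y$ to matrices with $g_1^2=g_2^3=1$, and put $g_3=(g_1g_2)^{-1}$. Since $g_3^r$ is scalar and $\det g_3$ is a root of unity, each $g_i$ has its eigenvalues in $K_0$. By Lemma \ref{lem:Rigid}, it suffices to show the same for every element of $\Delta=\langle g_1,g_2\rangle$. We use the usual argument for linear rigidity (see \cite{StV}).

Let $V$ be an irreducible constituent, of dimension $m\leq4$, and let $V'$ be its twist by an automorphism of $K$ over $K_0$. Each $g_i$ has the same Jordan form on $V$ and $V'$. Scott's inequality \cite{Scott} states that every finite dimensional $\Delta$-module $U$ satisfies
\[ \sum_{i=1}^3\codim U^{g_i}\geq\codim U^\Delta+\codim(U^*)^\Delta. \]
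If $V\not\cong V'$, then taking $U=\Hom(V,V')$ shows that the centralizers of $g_1,g_2,g_3$ in $\End V$ have dimensions summing to at most $m^2$. But these dimensions are at least $m^2/2$, $m^2/3$ and $m$, and this sum exceeds $m^2$. Hence $V\cong V'$. So all characteristic polynomials on $V$ are fixed by $\Aut(K/K_0)$, and their roots lie in $K_0$.
\end{proof}

\section{Thin subgroups of $\SL_d(\Z)$}

By Theorem \ref{thm:Exact}(i), we need a thin subgroup of $\SL_d(\Z)$ which contains an exponentially distorted element and does not virtually embed in a smaller algebraic group.

\subsection{Two exceptional groups}

For the facts recalled here, see \cite{SV} and \cite{FK}. Let $J$ be the 27-dimensional rational Jordan algebra of Hermitian $3\times3$ matrices over the definite octonions. It has a cubic form $\det$ and a positive definite trace form $\langle\ ,\ \rangle$. The group $H_6$ of linear maps preserving $\det$ is a simply connected $\Q$-group of type $E_6$. Its representation on $J$ is absolutely irreducible and not self-dual. The group $H_6(\R)$ is connected, has real rank 2, and preserves the self-dual cone $\mathcal C$ of positive semidefinite elements of $J_\R$. The action $v\mapsto gvg^T$ embeds $\SL_3$ in $H_6$ over $\Q$.

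Let $H_4\leq H_6$ be the stabilizer of $\iota=\diag(1,-1,-1)$. It is a $\Q$-group of type $F_4$, and $H_4(\R)=F_4^{-20}$. It preserves the differential of $\det$ at $\iota$, which is $\langle\ \cdot\ ,\iota\rangle$. So it acts on $J_0=\iota^\perp$, and this is its irreducible representation of dimension 26.

\begin{lemma}\label{lem:Cone}
If $x,y\in J_\R$ are positive definite, there is $c>0$ such that $\langle gx,y\rangle\geq c\|g\|$ for all $g\in H_6(\R)$, where $\|g\|$ is the operator norm.
\end{lemma}

\begin{proof}
Both $x$ and $y$ are interior points of $\mathcal C$. So there is $\ep>0$ such that $\langle v,y\rangle\geq\ep\|v\|$ for $v\in\mathcal C$, and $x\pm\ep v\in\mathcal C$ for every unit vector $v$. For a unit vector $v$ we get
\[ 2\ep\|gv\|\leq\|g(x+\ep v)\|+\|g(x-\ep v)\|\leq2\langle gx,y\rangle/\ep. \qedhere \]
\end{proof}

Now let $d=27a+26b$ with $a\geq b\geq1$. Every $d\geq53\cdot27=1431$ has this form: choose $1\leq b\leq27$ with $b\equiv-d\pmod{27}$. The group $H=H_6^a\times H_4^b$ acts faithfully on the $d$-dimensional space $V=J^a\oplus J_0^b$. The next lemma gives a matrix coefficient which vanishes at the identity and is comparable to the norm at infinity. The factors of type $F_4$ are what make the vanishing possible.

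\begin{lemma}\label{lem:Coefficient}
There are rational $v_0\in V$ and $\xi\in V^*$, each nonzero in every summand, and constants $c,C>0$ such that
\[ \xi(v_0)=0\qquad\text{and}\qquad\xi(gv_0)\geq c\|g\|-C\quad\text{for all }g\in H(\R). \]
\end{lemma}

\begin{proof}
Put $x=\diag(1,9,1)$, $y=\diag(1,1,9)$ and $x_0=x+3\iota=\diag(4,6,-2)$. Then $x_0\in J_0$ and $\langle x_0,y\rangle=-8$. For $g\in H_4(\R)$ we have $\langle gx_0,y\rangle=\langle gx,y\rangle-27$.

Let $v_0$ have component $1=\diag(1,1,1)$ in each copy of $J$, and $x_0$ in each copy of $J_0$. Let $\xi$ equal $8b\langle\ \cdot\ ,1\rangle$ on each $J$, and $3a\langle\ \cdot\ ,y\rangle$ on each $J_0$. Then $\xi(v_0)=24ab-24ab=0$. The inequality follows by applying Lemma \ref{lem:Cone} in each summand.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Thin}}

Choose a rational basis of $V$, and rescale $v_0$ and $\xi$ by positive integers to make them integral. Let $\Lambda$ be a principal congruence subgroup of $H(\Q)\cap\SL_d(\Z)$. It is a finitely presented lattice in $H(\R)$, it is Zariski dense in $H$, and it meets each simple factor in a lattice \cite[Chapter 4]{PR}. If the level is large, then $\Lambda$ is torsion-free and all its nontrivial elements have large norm. So, after decreasing $c$, we may assume
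\begin{equation}\label{eq:Coefficient}
\xi(\lambda v_0)\geq c\|\lambda\|\qquad\text{for all }\lambda\in\Lambda\setminus\{1\}.
\end{equation}
For a large integer $M$, define $\tau(v)=v+M\xi(v)v_0$. Since $\xi(v_0)=0$, this is a transvection in $\SL_d(\Z)$. Put $\Gamma=\langle\Lambda,\tau\rangle$.

\begin{lemma}\label{lem:Thin}
If $M$ is large, then $\Gamma=\Lambda*\langle\tau\rangle$ and $\Gamma$ is thin.
\end{lemma}

\begin{proof}
Put $\delta=c/(4\|v_0\|)$. In the real projective space of $V$, consider
\[ U=\{[v]:|\xi(v)|\geq\delta\|v\|\},\qquad U'=\{[v_0+v]:\|v\|\leq\ep\}. \]
Take $\ep<\|v_0\|$ so small that $\ep\|\xi\|\leq c/2$ and $U\cap U'=\emptyset$. The latter is possible because $\xi(v_0)=0$. If $\lambda\neq1$ and $\|v\|\leq\ep$, then \eqref{eq:Coefficient} gives
\[ \xi(\lambda(v_0+v))\geq\tfrac c2\|\lambda\|\geq\delta\|\lambda(v_0+v)\|. \]
So $\lambda U'\subseteq U$. If $[v]\in U$ and $m\neq0$, then $\tau^m[v]=[v_0+v/(mM\xi(v))]$, which lies in $U'$ once $M\geq1/(\delta\ep)$. The ping-pong lemma gives $\Gamma=\Lambda*\langle\tau\rangle$. In particular $\Gamma$ maps onto $\Z$. Since $\SL_d(\Z)$ has property (T), $\Gamma$ has infinite index in it.

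Let $\mathfrak g\subseteq\End V_\C$ be the Lie algebra of the Zariski closure of $\Gamma$. It is an $H$-submodule and contains $v_0\otimes\xi$. Write $V_\C=\bigoplus V_i$ for the given decomposition, with $V_1=J_\C$. For $i\neq1$, the only summands $V_s\otimes V_t^*$ on which both the first and the $i$th factor of $H$ act nontrivially are $V_1\otimes V_i^*$ and $V_i\otimes V_1^*$. These two are irreducible, and they are not isomorphic because $V_1$ is not self-dual. The element $v_0\otimes\xi$ has a nonzero component in each, so both lie in $\mathfrak g$. As $i$ varies they generate $\mathfrak{sl}(V_\C)$. Hence $\Gamma$ is Zariski dense.
\end{proof}

\begin{lemma}\label{lem:Dimension}
A simple complex Lie algebra $\mathfrak s$ containing $\mathfrak e_6^a\oplus\mathfrak f_4^b$ has dimension at least $d^2-1$.
\end{lemma}

\begin{proof}
The rank of $\mathfrak s$ is at least 10, so $\mathfrak s$ is classical. Let $m$ be the dimension of its natural module, and decompose that module under $\mathfrak e_6^a\oplus\mathfrak f_4^b$. Divide the dimension of each nontrivial irreducible constituent equally among the simple ideals acting nontrivially on it. Every ideal receives at least one share.

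Nontrivial irreducible modules for $\mathfrak f_4$ have dimension at least 26. Those for $\mathfrak e_6$ are two mutually dual modules of dimension 27, and others of dimension at least 78. A constituent shared by $s\geq2$ ideals gives each of them at least $26^s/s>54$. It follows that $m\geq27a+26b=d$, which settles the case $\mathfrak s=\mathfrak{sl}_m$.

Otherwise the natural module is self-dual, so the two 27-dimensional modules of an ideal $\mathfrak e_6$ can only occur together. Each such ideal then receives at least 54 in total. Thus $m\geq54a+26b\geq3d/2$, using $a\geq b$. Therefore $\dim\mathfrak s\geq m(m-1)/2>d^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Thin}]
By Lemma \ref{lem:Thin}, $\Gamma\cong\Lambda*\Z$ is thin, finitely presented and torsion-free. Let $\Delta\leq\Gamma$ have finite index. It is Zariski dense in $\SL_d$. It also contains a finite index subgroup of $\SL_3(\Z)$, whose nontrivial unipotent elements are exponentially distorted \cite{LMR}. By Theorem \ref{thm:Exact}(i), $\FN[\Delta]\approx n^{D(\Delta)}$, and clearly $D(\Delta)\leq d^2-1$.

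By Lemma \ref{lem:Hull}, some finite index subgroup $\Delta_0\leq\Delta$ embeds in a group $S_\Phi(K)$ with $\dim S_\Phi\leq D(\Delta)$. The group $\Delta_0$ meets the $a+b$ simple factors of $H(\R)$ in pairwise commuting lattices. By Lemma \ref{lem:Super}, $K$ has characteristic 0, so we may take $K=\C$. The Zariski closures of the images of these lattices commute. By the same lemma, the Lie algebra of $S_\Phi(\C)$ contains $a$ copies of $\mathfrak e_6$ and $b$ copies of $\mathfrak f_4$ which commute pairwise. Their sum is direct, since they have trivial center. Lemma \ref{lem:Dimension} gives $D(\Delta)\geq d^2-1$.

Thus $\FN[\Delta]\approx n^{d^2-1}$. Finally, $\FN[\Delta]\preceq\FN[\SL_d(\Z)]\preceq n^{d^2-1}$, by the inclusion $\Delta\leq\SL_d(\Z)$ and Theorem \ref{thm:Franz}.
\end{proof}

\end{document}
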